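# Complete submanifolds of finite total curvature: compactification, $L^2$ Hodge theory and the sharp gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^m$, $m\ge3$, be a complete noncompact immersed submanifold of Euclidean space whose traceless second fundamental form $\Phi$ lies in $L^m$. With no further assumption, we prove that the immersion is proper and that $M$ is diffeomorphic to a closed manifold minus finitely many points. The ends are embedded, and their tangent cones at infinity are planes. We compute the $L^2$ harmonic forms in every degree. We also find the best constant $\Lambda_m$ such that $\|\Phi\|_{L^m}<\Lambda_m$ excludes $L^2$ harmonic 1-forms. Below this threshold $M$ is diffeomorphic to $\mathbb R^m$. The unique extremal is a rotational hypersurface which is not minimal.

## 1. Introduction

Throughout, $x:M^m\to\mathbb R^n$, $n>m\ge3$, is a smooth isometric immersion of a complete, connected, noncompact manifold without boundary. Let $A$ be its second fundamental form, $H=\frac1m\operatorname{tr}A$ and $\Phi=A-Hg$. The *total curvature* is the conformally invariant integral
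$$\mathcal E=\int_M|\Phi|^m .$$
We write $\mathcal H^p$ for the space of closed and coclosed $L^2$ $p$-forms on $M$.

### Previous results

For surfaces, the theorems of Huber [Hu], Chern–Osserman [CO], White [Wh] and Müller–Šverák [MSv] show that finite total curvature implies finite topology, properness and a Gauss–Bonnet formula. For $m\ge3$, the following was known.

* **Minimal submanifolds.** Anderson [An] proved the corresponding structure theorem when $H=0$; see also Ding–Zhang [DZ]. Zhou [Zho] recently found the sharp lower bound for $\mathcal E$ in this class, attained by the catenoid.
* **Pointwise decay.** Bessa–Jorge–Montenegro [BJM] obtained properness and finite topology under a pointwise decay condition on $A$.
* **$A\in L^m$.** Carron [Ca] proved that each $\mathcal H^p$ is finite dimensional. The number of ends is finite; see Fu–Xu [FX]. Zhang [Zha] bounded these quantities in terms of $\int|A|^m$. He also bounded the ordinary Betti numbers, under the additional assumption that the ends are $C^2$-asymptotically planar graphs.
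* **$\Phi\in L^m$.** Cavalcante–Mirandola–Vitório [CMV] proved that $\dim\mathcal H^1<\infty$, and that $\mathcal H^1=0$ if $\|\Phi\|_{L^m}$ is below an explicit constant. They asked for the best constant.

To my knowledge, properness and finite topology were not known for general immersions with $m\ge 3$, even under the stronger assumption $A\in L^m$.

### New results

**Theorem A.** *Suppose $\mathcal E<\infty$. Then:*

1. *The immersion is proper, and $\int_M|A|^m\le C(m,n)\,\mathcal E$.*
2. *$M$ is diffeomorphic to a closed manifold $\bar M$ with a finite number $e$ of points removed.*
3. *Each end is embedded outside a compact set, and each of its varifold tangent cones at infinity is an $m$-plane of multiplicity one. In particular, $\operatorname{vol}\{|x|<r\}\sim e\,\omega_mr^m$, where $\omega_m$ is the volume of the unit $m$-ball.*
4. *If $m$ is even, the Gauss–Bonnet–Chern integrand satisfies $\int_M\mathrm{Pf}=\chi(M)-e$.*

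**Theorem B.** *Suppose $\mathcal E<\infty$. The natural maps $H^1_c(M;\mathbb R)\to\mathcal H^1$ and $\mathcal H^p\to H^p(M;\mathbb R)$, $2\le p\le m$, are isomorphisms. In particular,*
$$\dim\mathcal H^1=b_1(\bar M)+e-1,\qquad \dim\mathcal H^p=b_p(\bar M)\quad(2\le p\le m-2).$$

For $1\le p\le m-1$ put
$$w_p=m^{m/2}\Big(\frac p{m-p}\Big)^{\frac m2-p},\qquad \Lambda_m=(w_1|S^m|)^{1/m}=\sqrt{\frac m{m-1}}\,\big((m-1)|S^m|\big)^{1/m}.$$
Let $\mathcal C=\{(\rho(z)\theta,z):\theta\in S^{m-1},\ z\in\mathbb R\}\subset\mathbb R^{m+1}$, where
$$(m-1)\rho\rho''=1+\rho'^2,\qquad \rho(0)=1,\quad \rho'(0)=0. \tag{1}$$
For $m=3$ this is Flamm's paraboloid $\rho=1+z^2/4$, which carries the spatial Schwarzschild metric.

**Theorem C.** *Suppose $\mathcal E<\infty$, and let $\beta_p=\max\{b_p(M;\mathbb Z_2),b_{m-p}(M;\mathbb Z_2)\}$.*

1. *We have $\mathcal E\ge\frac12|S^m|\sum_{p=1}^{m-1}w_p\beta_p$ and $\beta_p\ge\dim\mathcal H^p$. In particular,*
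$$\mathcal E\ \ge\ \Lambda_m^m\dim\mathcal H^1\ \ge\ \Lambda_m^m\,(e-1).$$
2. *The hypersurface $\mathcal C$ has $\|\Phi\|_{L^m}=\Lambda_m$ and $\dim\mathcal H^1=1$.*
3. *If $\|\Phi\|_{L^m}\le\Lambda_m$, then either $M$ is diffeomorphic to $\mathbb R^m$ and all $\mathcal H^p$ vanish, or $x$ is an embedding onto $\mathcal C\subset\mathbb R^{m+1}\subset\mathbb R^n$, up to a similarity.*

This answers the question of [CMV] for Euclidean ambient space, in every dimension $m\geq 3$ and every codimension. By comparison, the minimal catenoid has $\mathcal E=(m-1)^{m-2}\Lambda_m^m$.

We do not treat the curved ambient spaces of [CMV]. In hyperbolic space, small total curvature alone does not imply finite topology. Indeed, any bounded domain $\Omega\subset\mathbb R^m$ equals $\{u>0\}$ for some $u\in C_c^\infty(\mathbb R^m)$. The graph of $\varepsilon u$ over $\Omega$ is complete in the upper half-space model, and its total curvature tends to $0$ with $\varepsilon$.

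### Method

The norm is critical and the immersion satisfies no equation, so there are no pointwise curvature estimates. We replace them by two averaging arguments. Where $\int|\Phi|^m$ is small, most distance functions have no saddles. Also, a typical slice by a sphere has dimension $m-1$, so the exponent $m$ is supercritical on it and forces it to be nearly round.

Averaging critical points goes back to Chern–Lashof [CL]. Shiohama–Xu [SX] used it to bound Betti numbers of closed submanifolds by $\mathcal E$. Our connectedness arguments are a local form of the spherical two-piece property of Banchoff and Kuiper. We also use ideas of Simon [Si2] (good slices), Langer [La] (graph charts) and Topping [To] (diameter bounds). In Section 7, the pairing of indices, the average over the normal sphere and the reduction of codimension parallel Zhou's treatment of the minimal case.

**Notation.** $B(a,r)$ and $S(a,r)$ are Euclidean balls and hyperspheres, $B_r=B(0,r)$, and $B^M(p,r)$ is an intrinsic ball. A *generalized sphere* is a round sphere or an affine plane. We put
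$$U(p,r)=\text{the component of }x^{-1}\big(B(x(p),r)\big)\text{ containing }p.$$
Thus $B^M(p,r)\subset U(p,r)$. In Section 2, the constants $C,c>0$ depend only on $m$ and $n$.

## 2. Counting critical points

For a symmetric $m\times m$ matrix $B$, let $B^\circ$ be its traceless part. Put $\delta_p(B)=|\det B|$ if $B$ has exactly $p$ negative eigenvalues, and $\delta_p(B)=0$ otherwise. The function $\delta_p$ is continuous.

**Lemma 1.** *We have $\sum_{p=1}^{m-1}w_p\delta_p(B)\le|B^\circ|^m$. If $B^\circ\neq0$, equality holds exactly when, for some $1\le p\le m-1$ and $\lambda>0$, the eigenvalues are $-p\lambda$ with multiplicity $p$ and $(m-p)\lambda$ with multiplicity $m-p$.*

*Proof.* We may assume that $B$ is nonsingular of index $p\in[1,m-1]$. Let $-s$ and $t$ be the means of its negative and positive eigenvalues. Then
$$|B^\circ|^2\ge\frac{p(m-p)}m(s+t)^2,\qquad |\det B|\le s^pt^{m-p}\le\frac{p^p(m-p)^{m-p}}{m^m}(s+t)^m .$$
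Equality holds throughout exactly when eigenvalues of the same sign coincide and $s/p=t/(m-p)$. ∎

Note that $w_p=w_{m-p}\ge w_1$. For even $m$ we have $w_{m/2}=(m-1)^{m/2-1}w_1\ge3w_1$.

For $a\in\mathbb R^n$ let $f_a=|x-a|$. A point $y$ is critical for $f_a^2/2$ exactly when $\xi=a-x(y)$ is normal. The Hessian there is $I-A_\xi$, where $A_\xi=\langle A,\xi\rangle$. The map $(y,\xi)\mapsto x(y)+\xi$ on the normal bundle has Jacobian $|\det(I-A_\xi)|$. Hence $f_a$ is a smooth Morse function for almost every $a$.

Let $G\subset M$ and $Q\subset\mathbb R^n$ be Borel sets. Let $\mu_p(a)$ count the critical points of $f_a$ in $G$ with index $p$ and value at most $r$. The area formula gives
$$\int_Q\mu_p(a)\,da=\int_G\int_{\{\xi\perp T_yM:\ |\xi|\le r,\ x(y)+\xi\in Q\}}\delta_p(I-A_\xi)\,d\xi\,dy. \tag{2}$$
Call a critical point a *saddle* if its index lies in $[1,m-1]$. Lemma 1 gives
$$\int_{\mathbb R^n}\#\{\text{saddles of $f_a$ in $G$ with value}\le r\}\,da\le Cr^n\int_G|\Phi|^m. \tag{3}$$
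If $I-A_\xi$ has a negative eigenvalue, then $|\det(I-A_\xi)|\le(2|A_\xi|)^m$. So (3) also holds for all critical points of positive index, with $A$ in place of $\Phi$.

Suppose $f_a$ is Morse and $W\Subset M$ is a component of $\{f_a<t\}$. Then $f_a:W\to[0,t)$ is proper, and $W$ is connected and noncompact. Elementary Morse theory gives the following facts, where $\mu_p$ now counts critical points in $W$.

* **(M1)** $\mu_0\le1+\mu_1$ and $\mu_m\le\mu_{m-1}$.
* **(M2)** If no saddle in $W$ has value $\ge s$, then $W\cap\{f_a<s\}$ is connected or empty.
* **(M3)** If $W$ contains no saddle, its only critical point is a single minimum. For $s<t$, the set $W\cap\{f_a\le s\}$ is then empty, a point, or a closed disc.

We also use the Michael–Simon inequality [MSi]: $\|u\|_{m/(m-1)}\le C\int(|\nabla u|+|H||u|)$ for compactly supported $u$. It implies that every intrinsic ball satisfies
$$s^{-m}\operatorname{vol}B^M(y,s)+\int_{B^M(y,s)}|H|^m\ge c. \tag{4}$$
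Indeed, if the second term is small, Hölder's inequality absorbs $H$. Then $v(t)=\operatorname{vol}B^M(y,t)$ satisfies $v^{(m-1)/m}\le Cv'$ for almost every $t<s$.

**Lemma 2.** *Suppose $\mathcal E<\infty$. There is $L=L(m,n,\mathcal E)$ such that, whenever $U(p,10r)\Subset M$,*
$$r^{-m}\operatorname{vol}U(p,2r)+\int_{U(p,2r)}|H|^m\le C(1+\mathcal E),\qquad U(p,r)\subset B^M(p,Lr).$$

*Proof.* Normalize $x(p)=0$ and $r=1/2$. For $|a|<2$, the component of $\{f_a<3\}$ through $p$ contains $U(p,1)$ and lies in $U(p,5)$. By (2), (M1) and (3),
$$\int_{U(p,1)}\int_{|\xi|\le1}\delta_0(I-A_\xi)\,d\xi\le|B_2|+C\mathcal E .$$
The normal vectors with $|\xi|\le1$ and $\langle\xi,H\rangle\le-|H|/2$ have measure at least $c$. For these, $I-A_\xi\ge(1+|H|/2-|\Phi|)I$. So the inner integral is at least $c(1+|H|/2-|\Phi|)_+^m$, and the first estimate follows.

Suppose $U(p,1/2)$ contains a point at distance at least $k\in\mathbb N$ from $p$. Being connected, it contains points at distances $0,1,\dots,k$. The intrinsic balls of radius $1/2$ about these points are disjoint and lie in $U(p,1)$. By (4), $k+1\le C(1+\mathcal E)$. ∎

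**Lemma 3.** *There is $\varepsilon_1(m,n)>0$ with the following property. If $U(p,5s)\Subset M$ and $\int_{\{s\le|x-x(p)|\le5s\}}|\Phi|^m\le\varepsilon_1$, then*
$$U(p,4s)\cap\{|x-x(p)|<s\}\subset U(p,2s).$$

*Proof.* Normalize $x(p)=0$ and $s=1$. By (3), there is $a\in B_{0.1}$ such that $f_a$ is Morse and has no saddle in $\{1\le|x|\le5\}$. Let $W\subset U(p,5)$ be the component of $\{f_a<4.1\}$ containing $U(p,4)$. By (M2), $W\cap\{f_a<1.1\}$ is connected. This set contains $U(p,4)\cap\{|x|<1\}$, hence $p$, and it is mapped into $B_2$. ∎

## 3. Slices

Let $\theta=(x-a)/f_a$. Then
$$\nabla f_a=\theta^\top,\qquad \nabla^2f_a=f_a^{-1}(g-df_a\otimes df_a)+\langle A,\theta\rangle. \tag{5}$$
A regular level $\Sigma=\Sigma_{a,t}=\{f_a=t\}$ is an immersed $(m-1)$-manifold in $\mathbb R^n$. Its second fundamental form is the restriction of $A-|\nabla f_a|^{-2}\nabla^2f_a\otimes\nabla f_a$. By (5), its traceless part satisfies
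$$|\Phi_\Sigma|\le2|\Phi|/|\nabla f_a|. \tag{6}$$
For a Borel function $\phi\ge0$ on $M$, the coarea formula and Fubini's theorem give
$$\int_{\mathbb R^n}\int_0^r\Big(\int_{\Sigma_{a,t}}\frac{\phi}{|\nabla f_a|^{m}}\Big)dt\,da=\int_M\phi\int_{B_r}\Big(\frac{|v^\top|}{|v|}\Big)^{1-m}dv=C(m,n)\,r^n\int_M\phi. \tag{7}$$
The constant is finite because $\{v^\top=0\}$ has codimension $m$.

We will apply the next lemma with $\ell=m-1$ and $q=m$. For hypersurfaces, related quantitative estimates are due to De Rosa–Gioffrè [DG].

**Lemma 4.** *Let $q>\ell\ge2$. Let $y_j:N_j^\ell\to\mathbb R^n$ be isometric immersions of closed connected manifolds with*
$$(\operatorname{diam}y_j(N_j))^{q-\ell}\int_{N_j}|\Phi|^q\to0.$$
*Then, for large $j$, there are round $\ell$-spheres $\sigma_j$ of radii $\rho_j$ and diffeomorphisms $\pi_j:N_j\to\sigma_j$ with $\sup|\pi_j-y_j|=o(\rho_j)$. The maps $\pi_j$ are $(1+o(1))$-bi-Lipschitz for the Riemannian metrics.*

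*Proof.* It suffices to prove the conclusion along a subsequence. Fix a small $\alpha=\alpha(\ell,q,n)>0$. A *chart of radius $r$* at $p\in N_j$ is a smooth map $\varphi$ from the $r$-ball of $T_pN_j$ into $N_j$ such that
$$\varphi(0)=p,\qquad y_j(\varphi(v))=y_j(p)+v+u(v),\qquad u(v)\perp T_pN_j,\qquad |Du|\le\alpha.$$
Its image contains the intrinsic ball of radius $r$ about $p$. Let $r(p)$ be the supremum of such radii. Then $0<\inf r\le\operatorname{diam}y_j(N_j)$.

Rescale so that $\inf r=2$; then $\int|\Phi|^q\to0$. Choose $p_j$ with $r(p_j)<3$, and translate so that $y_j(p_j)=0$.

*Estimate in a chart.* Put $g_{ik}=\delta_{ik}+u_i\cdot u_k$ and $\lambda=\frac1\ell g^{ik}u_{ik}$. Then $|u_{ik}-\lambda g_{ik}|\le C|\Phi|$. Hence the Euclidean traceless Hessian satisfies
$$|(D^2u)^\circ|\le C|\Phi|+C\alpha^2|D^2u|.$$
For compactly supported $w$, the identity $\operatorname{div}\operatorname{div}(D^2w)^\circ=(1-\frac1\ell)\Delta^2w$ and the Calderón–Zygmund inequality give $\|D^2w\|_q\le C\|(D^2w)^\circ\|_q$. Apply this to $w=\chi u$, where $\chi$ is a cutoff on the unit ball, and absorb the term $C\alpha^2\|\chi D^2u\|_q$. This bounds $u$ in $W^{2,q}(B_{1/2})$, uniformly in $p$ and $j$.

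*Limits of charts.* Any sequence of these functions therefore subconverges on $B_{1/2}$, in $C^1$ and weakly in $W^{2,q}$, to a solution of $u_{ik}=\lambda g_{ik}$. Test the identity $\partial_h(\lambda g_{ik})=\partial_i(\lambda g_{hk})$ against $g^{ik}\psi\in W_0^{1,q}$, with $\psi\in C_c^\infty$. This gives
$$(\ell-1)\partial_h\lambda=\lambda\,g^{ik}(\partial_ig_{hk}-\partial_hg_{ik}).$$
Thus $|D\lambda|\le C|\lambda|^2$. Since $q>\ell$, finitely many applications of the Sobolev embedding show that $\lambda$ is locally bounded. The two equations then show that $u$ is smooth. Its graph is totally umbilical, so it is an open piece of a generalized $\ell$-sphere.

*Patching.* Pass to a subsequence along which the charts at $p_j$ converge into a generalized sphere $\Pi$. Limits of charts whose centres are at distance at most $1/4$ share an open piece, so they lie in the same generalized sphere. By chaining, for each fixed $T$, the positions and tangent planes on $B^{N_j}(p_j,T)$ approach those of $\Pi$ uniformly. On this ball, the composition $\pi_j$ of $y_j$ with the nearest-point projection to $\Pi$ is a local diffeomorphism, and its differential is asymptotically isometric.

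If $\Pi$ were a plane, the same would hold for the orthogonal projection to $T_{p_j}N_j$. Lifting radial segments would then give a chart of radius $4$ at $p_j$, a contradiction.

So $\Pi$ is a round sphere, say of radius $\rho$. Take $T=10\rho$. The metric pulled back by $\pi_j$ has curvature $\rho^{-2}$. By the Bonnet–Myers argument, for large $j$ no point lies at distance $4\rho$ from $p_j$. Thus $\pi_j$ is defined on all of $N_j$ and is a covering of $\Pi$. Since $\ell\ge2$, it is a diffeomorphism. ∎

## 4. Components of preimages of balls are precompact

From now on $\mathcal E<\infty$. The following proposition is the main step. It removes the compactness hypotheses from Section 2.

**Proposition 5.** *$U(p,r)\Subset M$ for every $p$ and $r$.*

*Proof.* Suppose that some $U(p,r)$ is not precompact. By completeness it is unbounded. We construct a rescaled limit and show that it is a generalized sphere, which will give a contradiction.

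**Step 1: choice of scale.** Let $R(y)=\sup\{s:U(y,s)\Subset M\}>0$. Since $U(y',s)\subset U(y,s+d(y,y'))$, the function $R$ is finite and 1-Lipschitz. For $y\in U(p,r)$ we have $U(y,2r)\supset U(p,r)$, so $R(y)\le2r$.

Choose $p_j\in U(p,r)$ so far out that $\int_{B^M(p_j,10jr)}|\Phi|^m\le2^{-j}$. Start at $q=p_j$. As long as there is $q'\in B^M(q,jR(q))$ with $R(q')<R(q)/2$, replace $q$ by $q'$. The total displacement is at most $4jr$. Since $R$ has a positive lower bound on compact sets, the process stops at some point $q_j$.

Let $x_j$ be the dilate of $x-x(q_j)$ for which $R(q_j)=200$. Write $U_j$ and $B_j^M$ for the corresponding sets. On $B^M_j(q_j,j)$, the rescaled $R$ is at least $100$ and the integral of $|\Phi|^m$ is at most $2^{-j}$.

Fix a nonprincipal ultrafilter. Let $X$ be the ultralimit of the rescaled manifolds, based at $q_j$; see [BH, Chapter I.5]. It is a complete geodesic space, and a geodesic ray starts at each of its points. The maps $x_j$ induce a 1-Lipschitz map $\mathbf x:X\to\mathbb R^n$. Limits of points and sets below are taken along the ultrafilter.

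By Lemma 2, for each $y=[y_j]\in X$ and all large $j$,
$$U_j(y_j,s)\subset B_j^M(y_j,Ls)\quad(s\le5),\qquad \int_{U_j(y_j,5)}|\Phi|^m\le2^{-j}. \tag{8}$$

In Steps 2–4 we fix $y$ and translate so that $x_j(y_j)=0$. Put
$$V_j=U_j(y_j,3),\qquad V=\{z=[z_j]:z_j\in V_j,\ |\mathbf x(z)|<1/2\},\qquad K=\mathbf x(V).$$
The set $V$ is open and contains the ball of radius $1/2$ about $y$. The set $K$ is the intersection of $B_{1/2}$ with the limit of $x_j(V_j)$, so it is closed in $B_{1/2}$.

**Step 2: $\mathbf x|_V$ is bi-Lipschitz.** Call $a\in B_1$ *good* if, for all large $j$, the function $|x_j-a|$ is Morse and has no saddle in $U_j(y_j,5)$. By (3), (8) and the Borel–Cantelli lemma, almost every $a\in B_1$ is good.

For good $a$, apply (M3) to the component of $\{|x_j-a|<4\}$ containing $V_j$. For $t\le1$, its sublevel set at height $t$ is connected and is mapped into $B_3$. So this sublevel set is either contained in $V_j$ or disjoint from it. Hence, for large $j$:

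* $|x_j-a|$ has no local maximum in $V_j$;
* $D_j(a,t)=V_j\cap\{|x_j-a|\le t\}$ is empty, a point, or a closed disc.

Let $z,z'\in V$ and $|\mathbf x(z)-\mathbf x(z')|<t\le1$. Choose a good $a$ so close to $\mathbf x(z)$ that both images lie in $B(a,t)$. Along the ultrafilter, $z_j$ and $z_j'$ lie in the connected set $D_j(a,t)$, so $z_j'\in U_j(z_j,3t)$. By (8) applied at $z$,
$$d(z,z')\le3L\,|\mathbf x(z)-\mathbf x(z')|\qquad(z,z'\in V). \tag{9}$$

**Step 3: generic slices of $K$ are round.** Call a hypersphere $S=S(a,t)\subset B_{1/2}$ *generic* if:

* $a$ is good and $t$ is a regular value of every $|x_j-a|$;
* $\int_{\partial D_j}|\Phi_{\partial D_j}|^m\to0$, where $D_j=D_j(a,t)$;
* $t$ is not a local extreme value of $|\cdot-a|$ on $K$.

For almost every $a$, almost every $t$ with $S(a,t)\subset B_{1/2}$ has these properties. For the second property, use (6), (7) and the summability in (8). For the third, recall that a function on a second countable space has only countably many local extreme values.

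We claim that for generic $S$, the set $K\cap S$ is empty or a round $(m-1)$-sphere.

Suppose $z\in V$ and $\mathbf x(z)\in S$. By the third property and (9), there are $z^-,z^+\in V$ arbitrarily close to $z$ whose images lie strictly inside and strictly outside $S$. A minimizing geodesic from $z_j^-$ to $z_j^+$ stays in $V_j$ and crosses $\partial D_j$. Hence $K\cap S$ is the Hausdorff limit of $x_j(\partial D_j)$. Since $\partial D_j$ is connected, Lemma 4 shows that this limit is a round $(m-1)$-sphere or a single point $b$.

In the second case, choose a good $a'$ with $|a'-b|<|a'-\mathbf x(z^-)|$. Along the ultrafilter, $|x_j-a'|$ then attains its maximum over $D_j$ at an interior point. This contradicts Step 2 and proves the claim.

**Step 4: near $0$, the set $K$ is a generalized $m$-sphere.** We first note the following.

$(*)$ *Let $F$ be $K$ or a generalized $m$-sphere. Let $S_0\subset B_{1/2}$ be a hypersphere through a point $b\in F$. Then there are generic hyperspheres arbitrarily close to $S_0$ which meet $F$ arbitrarily close to $b$.*

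Indeed, $F$ contains arbitrarily small paths from $b$ to points $b'\ne b$; for $K$ this follows from (9). Choose a typical centre $a$ near that of $S_0$ with $|b-a|\ne|b'-a|$, and a typical radius between these two numbers.

By $(*)$, there is a generic $S_1\subset B_{1/10}$ meeting $K$. Put $\sigma_1=K\cap S_1$. Choose a generic $S_2$ that meets $\sigma_1$ transversally, and put $\sigma_2=K\cap S_2$. Then $\sigma_0=\sigma_1\cap\sigma_2=\sigma_1\cap S_2$ is a round sphere of dimension $m-2\ge1$. An inversion centred on $\sigma_0$ turns $\sigma_1,\sigma_2$ into $(m-1)$-planes meeting in an $(m-2)$-plane. So $\sigma_1\cup\sigma_2$ lies in a generalized $m$-sphere $\Pi$.

Let $S$ be any generic hypersphere that meets $\sigma_0$ transversally. Then $S\cap\sigma_1$ and $S\cap\sigma_2$ are $(m-2)$-spheres. They are distinct, because their intersection $S\cap\sigma_0$ has dimension $m-3$. Both $K\cap S$ and $\Pi\cap S$ are round $(m-1)$-spheres containing them. Therefore
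$$K\cap S=\Pi\cap S.$$

Every $b\in B_{1/10}$ lies on a hypersphere $S_0\subset B_{1/2}$ that meets $\sigma_0$ transversally. To obtain one, take $b_1\in\sigma_0\setminus\{b\}$ and a typical centre on the bisector of $b$ and $b_1$, near their midpoint. Now apply $(*)$ with $F=K$ and with $F=\Pi$. Since both sets are closed in $B_{1/2}$, we obtain
$$K\cap B_{1/10}=\Pi\cap B_{1/10}.$$

**Step 5: conclusion.** Near every point of $X$, the map $\mathbf x$ is a $3L$-bi-Lipschitz homeomorphism onto an open subset of a generalized $m$-sphere. Since $X$ is connected, this is the same $\Pi$ at every point.

Pull back the Riemannian metric of $\Pi$ to $X$. The resulting distance is bi-Lipschitz equivalent to that of $X$, so it is complete. Thus $\mathbf x:X\to\Pi$ is a covering. It is a homeomorphism because $\Pi$ is simply connected. In particular, $\mathbf x^{-1}(\bar B_{201})$ is compact.

On the other hand, $U_j(q_j,201)$ is connected and unbounded. It contains points at every prescribed distance from $q_j$. Hence $\mathbf x^{-1}(\bar B_{201})$ is unbounded, a contradiction. ∎

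## 5. Proof of Theorem A

Fix $o\in M$, translate so that $x(o)=0$, and put $M_r=\{|x|<r\}$. In Sections 5 and 6, constants may also depend on $\mathcal E$.

### 5.1. Properness

By Proposition 5 and Lemma 3, $M_r\cap U(o,4r)\subset U(o,2r)$ for all large $r$. Any point of $M_r$ lies in $U(o,2^ir)$ for some $i\ge2$. Applying the inclusion at the radii $2^{i-2}r,\dots,r$ gives
$$M_r\subset U(o,2r)\qquad\text{for large }r. \tag{10}$$
Thus $x$ is proper. Lemma 2 gives $\operatorname{vol}M_r\le Cr^m$ for large $r$, and $\int_M|H|^m<\infty$. Consequently
$$\varepsilon(r):=\int_{M\setminus M_r}|A|^m\to0,\qquad \int_{M_r}|H|=o(r^{m-1}). \tag{11}$$
The second statement follows from Hölder's inequality outside a large compact set. The linear bound in Theorem A(1) is proved in Section 7.1.

### 5.2. Good slices

Let $G_r$ be the set of $a\in B_r$ such that $f_a$ is Morse, has no critical value in $[2r,20r]$, and satisfies
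$$\int_{2r}^{3r}\int_{\Sigma_{a,t}}\big(|A|/|\nabla f_a|\big)^m\,dt\le\sqrt{\varepsilon(r)}.$$
We claim that
$$|B_r\setminus G_r|=o(r^n). \tag{12}$$

For $a\in B_r$, points with $f_a\ge2r$ lie outside $M_r$. By (7), the integral condition fails on a set of measure at most $Cr^n\sqrt{\varepsilon(r)}$. By the remark after (3), outside a further set of measure $Cr^n\varepsilon(r)$, no critical point of positive index has value in $[2r,43r]$.

For the remaining Morse functions $f_a$, suppose there is a local minimum with value $t\in[2r,20r]$. By (10), it lies in the component $W$ of $\{f_a<43r\}$ containing $o$. For $s$ slightly larger than $t$, it lies in a small component of $W\cap\{f_a<s\}$ which does not contain $o$. This contradicts (M2) and proves (12).

Call $\Sigma=\Sigma_{a,t}$ a *good slice at scale $r$* if $a\in G_r$, $t\in[2r,3r]$, and
$$r\int_\Sigma\big(|A|/|\nabla f_a|\big)^m\le2\sqrt{\varepsilon(r)}. \tag{13}$$
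For each $a\in G_r$, such values $t$ have measure at least $r/2$. By (12), we can choose $|a|=o(r)$. From (6) and Lemma 4 we obtain:

**(S)** *As $r\to\infty$, each component of a good slice admits a $(1+o(1))$-bi-Lipschitz diffeomorphism onto a round $(m-1)$-sphere of radius at most $(1+o(1))t$.*

### 5.3. Topology

Let $r$ be large, $a\in G_r$, and $D=\{f_a\le2r\}$. By (S), $\partial D$ is a finite union of standard spheres. The set $\{2r\le f_a<20r\}$ is a collar of $\partial D$. We show that
$$M\setminus\operatorname{int}D\cong\partial D\times[0,\infty). \tag{14}$$

For $s\ge4r$ choose $b\in G_s$. The gradient flow of $f_b$, suitably cut off, gives a diffeomorphism $h_s$ of $M$ which fixes $\{f_b\le2s\}$ and maps $\{f_b\le9s\}$ into $\{f_b<3s\}$. Thus $h_s$ fixes a neighbourhood of $D$ and maps $M_{8s}$ into $M_{4s}$. A composition $h_{4r}\circ h_{8r}\circ\dots\circ h_{2^ir}$ therefore moves any given compact set into $M_{16r}\subset\{f_a<20r\}$.

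Cap each boundary sphere of $M\setminus\operatorname{int}D$ with a ball. The diffeomorphisms above extend by the identity over the caps. They move any compact set into the union of the caps and their collars, which is a disjoint union of open balls. Each component of the capped manifold contains a cap, since $M$ is connected. It contains only one, since a path between two caps could be moved into that disjoint union.

Hence every compact subset of a component lies in an open set diffeomorphic to $\mathbb R^m$. By the Brown–Stallings theorem [Mi], a manifold with this property is diffeomorphic to $\mathbb R^m$. By the disc theorem [Pa], removing the interior of a smooth closed ball from $\mathbb R^m$ leaves $S^{m-1}\times[0,\infty)$. This proves (14) and Theorem A(2).

Fix one such $D$, and call the components of $M\setminus\operatorname{int}D$ the ends. By (14) at larger scales, a good slice at a large scale has exactly one component in each end.

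### 5.4. Geometry of an end

Let $N$ be an end and $\Sigma=\Sigma_{a,t}$ a good slice at scale $r$, with $|a|=o(r)$. Integrate $\operatorname{div}(x-a)^\top=m+m\langle H,x-a\rangle$. By (11) and (S),
$$m\operatorname{vol}(N\cap\{f_a<t\})=t\int_{\Sigma\cap N}|\nabla f_a|+o(r^m)\le(1+o(1))\,m\omega_mt^m. \tag{15}$$
Also, (4) applied to a ball of radius $s/4$ about a point of $N$ with $|x|=s/2$ gives $\operatorname{vol}(N\cap M_s)\ge cs^m$ for large $s$.

We use the monotonicity formula and Allard's compactness and regularity theorems [Si1]. Let $r_j\to\infty$. The varifolds of $r_j^{-1}x|_N$ have locally bounded mass, and by (11) their first variations tend to zero locally. A subsequence converges to a stationary integral varifold. Its support contains $0$, by the lower volume bound.

The density ratios of the limit at $0$ are nondecreasing and at least $1$. By (15), they are at most $1$ at arbitrarily large radii. So the limit is a cone of density $1$, hence a plane of multiplicity one. In particular,
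$$\operatorname{vol}(N\cap M_r)\sim\omega_mr^m. \tag{16}$$

Suppose that $y_j\ne z_j$ in $N$ satisfy $x(y_j)=x(z_j)=b_j$, with $r_j=|b_j|\to\infty$. For small $s$ we have $z_j\notin U(y_j,2s)$. Apply Lemma 3 successively at the scales $s=2^{-i}r_j/10$, up to $i=0$. For large $j$, it shows that $U(y_j,2r_j/5)$ and $U(z_j,2r_j/5)$ are disjoint.

Rescale by $r_j^{-1}$, and pass to a subsequence with $b_j/r_j\to b$. Each of these two pieces of $N$ subconverges to a stationary integral varifold in $B(b,2/5)$. By (4), both supports contain $b$. A tangent cone of $N$ then has density at least $2$ at $b$, a contradiction. This proves Theorem A(3).

### 5.5. Gauss–Bonnet

Keep the slices of Section 5.4. By (5),
$$\big|\nabla^\Sigma\log|\nabla f_a|\big|\le|A|/|\nabla f_a|.$$
By (13), (S) and Morrey's inequality, the oscillation of $\log|\nabla f_a|$ on $\Sigma\cap N$ tends to zero. Since $|\nabla f_a|\le1$, statements (S), (15) and (16) give
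$$|\nabla f_a|\to1\ \text{ uniformly on }\Sigma,\qquad \operatorname{vol}(\Sigma\cap N)\sim|S^{m-1}|t^{m-1}.$$
Thus the second fundamental form of $\Sigma$ in $M$ is $h=(1+o(1))t^{-1}g+O(|A|)$.

Let $m$ be even, and apply the Gauss–Bonnet–Chern formula to $\{f_a\le t\}\simeq M$. Its boundary integrand is $\det h/|S^{m-1}|$ plus terms bounded by $C|\mathrm{Rm}|^i|h|^{m-1-2i}$ with $1\le i<m/2$. We have $|\mathrm{Rm}|\le C|A|^2$. By (13) and Hölder's inequality,
$$t^{k+1-m}\int_\Sigma|A|^k\to0\qquad(1\le k\le m-1).$$
Each end therefore contributes $1+o(1)$ to the boundary term. Since $|\mathrm{Pf}|\le C|A|^m$ is integrable, Theorem A(4) follows.

## 6. Proof of Theorem B

We may assume that $M$ is oriented. Otherwise, pass to the orientation cover and take invariant parts. Since $M$ has infinite volume, $\mathcal H^0=\mathcal H^m=0$.

A closed compactly supported form $\alpha$ has a Kodaira decomposition $\alpha=h+\lim d\gamma_j$ in $L^2$, with $h$ harmonic and each $\gamma_j$ smooth and compactly supported. This defines the map $H_c^p\to\mathcal H^p$. The form $\alpha-h$ pairs to zero with all closed compactly supported forms of complementary degree. So it is exact, by Poincaré duality.

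**The map $\mathcal H^p\to H^p$ is injective for $2\le p\le m-1$.** Let $\omega=d\gamma\in\mathcal H^p$, with $\gamma$ smooth. By the coarea formula, at each large scale $r$ there is a good slice $\Sigma=\Sigma_{a,t}$ with
$$r\int_\Sigma|\omega|^2\le2\int_{M\setminus M_r}|\omega|^2.$$
By (S) and Hodge theory on the round sphere, the exact form $\omega|_\Sigma$ has a primitive $\gamma'$ with $\|\gamma'\|_{L^2(\Sigma)}\le Cr\|\omega\|_{L^2(\Sigma)}$. The closed form $\gamma|_\Sigma-\gamma'$ has degree in $[1,m-2]$, so it is exact. Since $*\omega$ is closed,
$$\int_{\{f_a\le t\}}|\omega|^2=\int_\Sigma\gamma\wedge*\omega=\int_\Sigma\gamma'\wedge*\omega\le C\int_{M\setminus M_r}|\omega|^2.$$
Letting $r\to\infty$ gives $\omega=0$.

**It is surjective for $2\le p\le m-2$.** By (14), each class in these degrees has a compactly supported representative. The harmonic part of that representative lies in the same class.

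**The map $H_c^1\to\mathcal H^1$ is injective.** This is the usual nonparabolicity argument; compare [Ca]. Let $\alpha=\lim du_j$ be closed and compactly supported, with $u_j\in C_c^\infty(M)$. Then $\alpha=du$, where $u$ equals a constant $c_N$ far out on each end $N$. Local Poincaré inequalities give constants $c_j$ with $u_j-c_j\to u$ in $L^2_{\rm loc}$.

We claim that $c_j+c_N\to0$ for every end $N$. Otherwise, along a subsequence, the functions $v_j=u_j/(c_j+c_N)$ satisfy $v_j\to1$ in $L^2_{\rm loc}$ and $dv_j\to0$ in $L^2$ on the far part of $N$. Let $\chi$ be a cutoff supported sufficiently far out in $N$ and equal to $1$ near infinity. The Michael–Simon inequality and (11) give
$$\|\chi v_j\|_{2m/(m-2)}\le C\|d(\chi v_j)\|_2=O(1).$$
By Fatou's lemma, $N$ has finite volume, contradicting (16). Thus all the $c_N$ are equal, and $\alpha$ has a compactly supported primitive.

Finally, the Hodge star and Poincaré duality give
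$$\dim H_c^1\le\dim\mathcal H^1=\dim\mathcal H^{m-1}\le\dim H^{m-1}=\dim H_c^1 .$$
So the maps in degrees $1$ and $m-1$ are also isomorphisms. The dimension formulas follow from Theorem A(2). ∎

## 7. Proof of Theorem C

### 7.1. The inequalities

Let $S_y$ be the unit sphere of the normal space at $y$, with counting measure in codimension one. Define
$$\tau_p=\frac1{|S^{n-1}|}\int_M\int_{S_y}\delta_p(A_\nu)\,d\nu\,dy.$$
The substitution $\nu\mapsto-\nu$ gives $\tau_p=\tau_{m-p}$.

Let $\mu_p(a)$ count the critical points of $f_a$ with index $p$ and value at most $2r$. Putting $\xi=r\zeta$ in (2), we find for $1\le p\le m$ that
$$\frac1{|B_r|}\int_{B_r}\mu_p(a)\,da=\frac n{|S^{n-1}|}\int_M\int_{\{|\zeta|\le2,\ |x/r+\zeta|<1\}}\delta_p(r^{-1}I-A_\zeta)\,d\zeta\,dy\ \longrightarrow\ \tau_p \tag{17}$$
as $r\to\infty$. Dominated convergence applies because the integrand is at most $C|A|^m$.

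For $a\in G_r$, statement (14) gives $\{f_a\le2r\}\simeq M$, so $\mu_p(a)\ge b_p(M;\mathbb Z_2)$. By (12), (17) and the symmetry of the $\tau_p$,
$$\tau_p\ge\beta_p\qquad(1\le p\le m-1). \tag{18}$$

Put $\Phi_\nu=\langle\Phi,\nu\rangle$. At each point, diagonalize the quadratic form $|\Phi_\nu|^2=\sum_i\lambda_i\nu_i^2$, so that $\sum_i\lambda_i=|\Phi|^2$. Jensen's inequality gives $|\Phi_\nu|^m\le|\Phi|^{m-2}\sum_i\lambda_i|\nu_i|^m$. Since $m>2$, equality for all $\nu$ requires that at most one $\lambda_i$ be nonzero. Also, $\int_{S_y}|\nu_i|^m\,d\nu=2|S^{n-1}|/|S^m|$. With Lemma 1, this yields
$$\sum_{p=1}^{m-1}w_p\tau_p\le\frac1{|S^{n-1}|}\int_M\int_{S_y}|\Phi_\nu|^m\le\frac{2\,\mathcal E}{|S^m|}. \tag{19}$$

Theorem B and universal coefficients give $\dim\mathcal H^p\le\beta_p$. For $p=1$, use also the duality $H^1_c(M;\mathbb Z_2)\cong H_{m-1}(M;\mathbb Z_2)$. Theorem C(1) now follows from (18) and (19).

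We can also finish Theorem A(1). By (M1) and (17), $\tau_m\le\tau_{m-1}$. Considering the normals with $\langle\nu,H\rangle\le-|H|/2$ gives
$$\int_{S_y}\delta_m(A_\nu)\,d\nu\ge c(m,n)\,(|H|/2-|\Phi|)_+^m.$$
So (19) implies $\int_M|H|^m\le C(m,n)\mathcal E$, and hence the same bound for $A$.

### 7.2. The example

Equation (1) has the first integral $1+\rho'^2=\rho^{2/(m-1)}$. Its solution is therefore defined on all of $\mathbb R$, and $\rho'$ increases from $-\infty$ to $+\infty$. So $\mathcal C\cong S^{m-1}\times\mathbb R$ is complete, and its Gauss map is a diffeomorphism onto $S^m$ minus two points.

By (1), its principal curvatures have the form $-\lambda,(m-1)\lambda,\dots,(m-1)\lambda$ with $\lambda>0$. Lemma 1 gives
$$\mathcal E=w_1\int_{\mathcal C}|\det A|=w_1|S^m|=\Lambda_m^m.$$
Theorem B gives $\dim\mathcal H^1=1$. This proves Theorem C(2).

### 7.3. The gap

If $M\cong\mathbb R^m$, all $\mathcal H^p$ vanish by Theorem B. Suppose from now on that $M$ is not diffeomorphic to $\mathbb R^m$. We claim that
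$$\sum_{p=1}^{m-1}w_p\tau_p\ge2w_1. \tag{20}$$

If $\beta_p\ne0$ for some $1\le p\le m-1$, the claim follows from (18). Indeed, either the distinct indices $p$ and $m-p$ both contribute, or $p=m/2$ and $w_p\ge3w_1$.

Otherwise $M$ is $\mathbb Z_2$-acyclic. Let $r$ be large, $a\in G_r$, and $D=\{f_a\le2r\}$. By (14), $D$ is acyclic and is not a disc. By (M3), it contains a saddle. If it contains exactly one, acyclicity and (M1) leave two possibilities.

* The saddle has index $1$, and the other critical points are two minima. Then $D$ consists of two discs joined by a 1-handle, so it is a disc.
* The saddle has index $m-1$, and the other critical points are one minimum and one maximum. Remove the open 0-handle and turn the remaining cobordism upside down. It consists of $\partial D\times[0,1]$, a 0-handle and a 1-handle. It is connected, so these handles cancel. Again $D$ is a disc.

Both are impossible. So $D$ contains at least two saddles for every $a\in G_r$, and (12) and (17) give (20).

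By (19), it follows that $\mathcal E\ge\Lambda_m^m$.

### 7.4. Equality

Suppose in addition that $\mathcal E=\Lambda_m^m$. Then both inequalities in (19) are equalities. By continuity, so are the pointwise inequalities used to prove them.

Let $\Omega$ be a component of $\{\Phi\ne0\}$. Equality in Jensen's inequality shows that, locally on $\Omega$, the values of $\Phi$ span the line of a smooth unit normal $\nu_0$. If $\nu$ is not orthogonal to $\nu_0$, then $A_\nu$ is extremal in Lemma 1, and in particular $|A_\nu|\le C|\Phi_\nu|$. By continuity, $A_\nu=0$ for $\nu\perp\nu_0$.

Thus $A=B\nu_0$, with $B$ nonsingular. The Codazzi equation gives
$$B(Y,Z)\nabla_X^\perp\nu_0=B(X,Z)\nabla_Y^\perp\nu_0,$$
so $\nabla^\perp\nu_0=0$. Hence $x(\Omega)$ lies in an affine $(m+1)$-space. Its principal curvatures there are $-p\lambda$ and $(m-p)\lambda$, with multiplicities $p$ and $m-p$.

By the Codazzi equation, a principal curvature of constant multiplicity at least two is constant along its eigendistribution. If $2\le p\le m-2$, this makes $\lambda$ constant. That is impossible: by the theorem of Levi-Civita and Segre, a Euclidean hypersurface with constant principal curvatures has at most one nonzero principal curvature. After changing the sign of $\nu_0$ if necessary, we therefore have $p=1$.

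We now use [dCD, Theorem 4.2]: a hypersurface of dimension at least three, with principal curvatures $\kappa_1=\dots=\kappa_{m-1}\ne0$ and $\kappa_m\ne\kappa_1$ a function of $\kappa_1$, is contained in a rotation hypersurface. In our case the profile solves $(m-1)\rho\rho''=1+\rho'^2$. Every solution is a translate and dilate of (1), since the derivative of the solution of (1) takes all real values.

So $x|_\Omega$ maps locally into similar copies of $\mathcal C$. By analyticity, it maps into a single copy. This copy is closed in $\mathbb R^n$, and $|\Phi|>0$ on it. Hence $\Omega$ is closed in $M$, so $\Omega=M$. By completeness, $x:M\to\mathcal C$ is a covering. It is a diffeomorphism because $\mathcal C$ is simply connected. This proves Theorem C(3). ∎
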